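# Vector-valued characters at resonance

Claude

*Autonomous unpublished manuscript*

Etingof and Kirillov [EK] showed that many special functions are vector-valued characters, that is, traces $\mathrm{Tr}|_V(\Phi h)$ of intertwining operators $\Phi:V\to V\otimes U$. In particular, traces over Verma modules form a basis of solutions of the Sutherland system, provided that the highest weight is generic ([EK, Section 4], proved in [E]). Later work extended the construction to general $U$ and to quantum groups, and studied Verma traces as meromorphic functions of the weight [ES, EV]. At resonant weights these traces have poles or coincide. The system can then have logarithmic solutions, and the Hamiltonian can have Jordan blocks. For instance, $L=\partial^2-2\sinh^{-2}x-1$ annihilates $\cosh x-x/\sinh x$, and maps $\sinh x$ to the null vector $-2/\sinh x$.

In this paper we remove the genericity assumption, for every semisimple Lie algebra. We prove that all solutions, logarithmic ones included, are vector-valued characters (Theorem 1). The characters of a block of category $\mathcal O$ are exactly the generalized eigenfunctions without logarithms (Theorem 2). Our main result computes this space for finite-dimensional $U$: it is a sum of intersection cohomologies of Lusztig varieties, with multiplicities determined by the weights of $U$ (Theorem 3). This gives the Jordan form of the spin Sutherland operator at every spectral parameter. Quantum groups and affine algebras are not treated.

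The varieties that occur come from the theory of character sheaves [L]; see [AN, BHL] for their geometry. Their appearance agrees with the description of character sheaves as the trace or center of the Hecke category [BN, BFO]. The related Hessenberg varieties give weight spaces of modules over Cherednik algebras [OY]. We use none of the results of [BN, BFO, OY], and we have not found Theorems 1 and 3 in the literature. Our tools are Soergel's deformation of category $\mathcal O$ [S], the lifting of maps to tilting modules (cf. [AST]), and localization in codimension one (cf. [GKM, Ha]). Logarithms arise here from ordinary traces, so the pseudo-traces of [M] are not needed.

**1. Characters and radial parts.** Notation: $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ is a complex semisimple Lie algebra with Killing form $(\,,)$, Weyl group $W$ and root lattice $Q$. Weights are ordered as usual, and $w\cdot\nu=w(\nu+\rho)-\rho$. The modules $M(\nu)$ and $L(\nu)$ are the Verma module and its irreducible quotient. Put $S=S(\mathfrak h)=\mathbb C[\mathfrak h^*]$. An element $z$ of the center $Z$ of $U(\mathfrak g)$ acts on $M(\nu)$ by $\gamma_z(\nu+\rho)$, where $\gamma_z\in S^W$. We define $\Omega\in Z$ by $\gamma_\Omega(\nu)=(\nu,\nu)$.

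Let $U$ be any $\mathfrak g$-module. A *series* is a formal sum
$$\psi=\sum_\nu e^{\nu(\xi)}p_\nu(\xi),\qquad \xi\in\mathfrak h,\quad p_\nu\in\mathbb C[\mathfrak h]\otimes U^{\mathfrak h},$$
whose exponents lie below finitely many weights. It is *log-free* if all $p_\nu$ are constant.

Let $V$ be a module which is the sum of finite-dimensional generalized weight spaces $V[\nu]$, with $\nu$ below finitely many weights. Let $V^*$ be its restricted dual. As in [E], $V\otimes U$ is completed to $\mathrm{Hom}(V^*,U)$. An intertwiner $\Phi:V\to V\otimes U$ is then the same as a $\mathfrak g$-map $\Phi:V\otimes V^*\to U$. We regard $V\otimes V^*$ as a space of finite rank operators on $V$. If $\pi_\nu$ is the projector onto $V[\nu]$, the character of $\Phi$ is the series
$$\chi_\Phi(\xi)=\sum_\nu\Phi(e^\xi\pi_\nu).$$

For $y\in U(\mathfrak g)$ put $\chi(y)=\sum_\nu\Phi(ye^\xi\pi_\nu)$. Moving a root vector $e_\alpha$ around the trace gives
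$$(e^{\alpha}-1)\chi(ye_\alpha)=\chi([e_\alpha,y])-e_\alpha\chi(y),\qquad \chi(y\eta)=\partial_\eta\chi(y)\quad(\eta\in\mathfrak h).$$
This is the recursion of [E, Proposition 2.1], and it does not require $\mathfrak h$ to act semisimply. Since $z-\gamma_z(\,\cdot+\rho)\in U(\mathfrak g)\mathfrak n$, it yields
$$\chi_{\Phi z}=D_z\chi_\Phi,\qquad D_z=\gamma_z(\partial+\rho)+\sum_{\beta>0}e^{-\beta}D_{z,\beta}(\partial).\tag{1}$$
Here $D_z$ is Harish-Chandra's radial part of $z$, and the $D_{z,\beta}\in U(\mathfrak g)^{\mathfrak h}\otimes S$ have order less than $\deg\gamma_z$. If $\delta$ is the Weyl denominator and $(e_\alpha,e_{-\alpha})=1$, then
$$H_U=\delta D_\Omega\delta^{-1}=\Delta_{\mathfrak h}-\sum_{\alpha>0}\frac{2e_\alpha e_{-\alpha}}{(e^{\alpha/2}-e^{-\alpha/2})^2}$$
is the spin Sutherland operator. The eigenvalue problem for its quantum integrals is
$$D_z\psi=\gamma_z(\lambda+\rho)\psi,\qquad z\in Z.\tag{2}$$

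Suppose that $\dim U^{\mathfrak h}<\infty$. As $S$ is finite over $S^W$, (2) reduces to a first order system with regular singularities in the polydisc with coordinates $e^{-\alpha_i}$. So its holomorphic solutions in the chamber $\mathrm{Re}\,\alpha_i(\xi)>0$ are the same as its series solutions [CM, Appendix].

**Lemma 1.** *Let a series $\psi$ be annihilated by a power of each $D_z-\gamma_z(\lambda+\rho)$. Then its maximal exponents lie in $W\cdot\lambda$. If $\psi$ solves (2) and has no exponent greater than $\nu$, then*
$$\gamma_z(\nu+\rho+\partial)\,p_\nu=\gamma_z(\lambda+\rho)\,p_\nu,\qquad z\in Z.\tag{3}$$

*Proof.* If no exponent exceeds $\nu$, then by (1) $D_z$ acts on $p_\nu$ as $\gamma_z(\nu+\rho+\partial)$. If $p_\nu\neq0$, its top degree part gives $\gamma_z(\nu+\rho)=\gamma_z(\lambda+\rho)$ for all $z$. ∎

**2. Solutions of the Sutherland system as characters.** Call $U$ *$\mathfrak h$-injective* if it is injective as a $U(\mathfrak h)$-module. Every $\mathfrak g$-module embeds in an injective one, which is $\mathfrak h$-injective.

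**Theorem 1.** *For every $\lambda\in\mathfrak h^*$ there is a module $V_\lambda$ of finite length, with the central character of $M(\lambda)$, which has the following property. For every $\mathfrak h$-injective $U$, the series solutions of (2) are exactly the characters of the intertwiners $V_\lambda\to V_\lambda\otimes U$.*

**Example 1.** Let $\mu\in\mathbb C$. Let $U$ be spanned by the functions
$$z_1^{\mu+m_1}\cdots z_n^{\mu+m_n}\,p\big(\log(z_1/z_2),\dots,\log(z_{n-1}/z_n)\big),$$
where $m_j\in\mathbb Z$, $\sum m_j=0$, and $p$ is a polynomial. Let $E_{ij}$ act by $z_i\partial/\partial z_j-\mu\delta_{ij}$. This is the module of [EK] with logarithms adjoined.

Over the Cartan subalgebra of $\mathfrak{sl}_n$ it is a direct sum of injective hulls of characters, so it is $\mathfrak h$-injective. The space $U^{\mathfrak h}$ is still one-dimensional. By [E, Proposition 2.4], the operators $\delta D_z\delta^{-1}$ are the quantum integrals $L_i$ of
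$$-\tfrac12\sum_j\partial_j^2+\mu(\mu+1)\sum_{i<j}\sinh^{-2}(x_i-x_j).$$
The center of $\mathfrak{gl}_n$ only contributes a factor $\exp(c\sum x_j)$. Thus *for every coupling and all eigenvalues $\Lambda_i$, the whole $n!$-dimensional space of solutions of $L_i\psi=\Lambda_i\psi$ consists of functions $\delta\chi_\Phi$.*

*Remark.* Some enlargement of $U$ is necessary. If $\mathfrak h$ acts semisimply on $U$, then $\Phi$ kills $[\mathfrak h,\mathrm{End}\,V[\nu]]$. This space contains all positive powers of the nilpotent operator $\xi-\nu(\xi)$, because they are trace-orthogonal to the commutant of $\mathfrak h$. So $\chi_\Phi$ is log-free.

The proof uses deformed modules. Let $A=\mathbb C[[\mathfrak h^*]]$, with maximal ideal $\mathfrak m$, fraction field $K$ and tautological weight $a:\mathfrak h\to A$. Let $M_A(\nu)$ be the Verma module over $A$ with highest weight $\nu+a$. Duals of deformed modules are taken over $A$.

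Given $\nu$, choose a dominant integral $\eta$ such that $M(\nu-\eta)$ is irreducible, and put
$$T(\nu)=M_A(\nu-\eta)\otimes L(\eta).$$
The Shapovalov form of $M_A(\nu-\eta)$ is nondegenerate over $A$, so its dual is a lowest weight Verma module. Hence:

$(*)$ $T(\nu)$ has a finite filtration with quotients $M_A(\nu')$, $\nu'\le\nu$. The dual $T(\nu)^*$ has a finite filtration by Verma modules with lowest weights $-\nu'-a$. In both filtrations $\nu'=\nu$ occurs once, as the first submodule.

*Proof of Theorem 1.* Let $J\subset Z$ be the annihilator of $M(\lambda)$. Put
$$V(\nu)=T(\nu)/JT(\nu),\qquad V_\lambda=\bigoplus_{\nu\in W\cdot\lambda}V(\nu).$$
Characters of $V_\lambda$ solve (2) by (1).

Let $R_{\nu'}$ be the quotient of $A$ by the elements $\gamma_z(\nu'+\rho+a)$, $z\in J$. It is finite-dimensional, and $\mathfrak h$ acts on it by $\nu'+a$. By Chevalley's theorem $A$ is flat over $Z$ under the map $z\mapsto\gamma_z(\nu'+\rho+a)$. So the first filtration in $(*)$ and the dual of the second stay exact modulo $J$.

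It follows that $V(\nu)$ is filtered by the modules $\mathrm{Ind}_{\mathfrak b}^{\mathfrak g}R_{\nu'}$, and in particular has finite length. Likewise $V(\nu)^*$ is filtered by the modules $\mathrm{Ind}_{\mathfrak b_-}^{\mathfrak g}R_{\nu'}^*$. Therefore $V(\nu)\otimes V(\nu)^*$ is filtered by modules $\mathrm{Ind}_{\mathfrak h}^{\mathfrak g}(R_{\nu'}\otimes R_{\nu''}^*)$, and the first submodule is induced from $\mathrm{End}\,R_\nu$. For any $\mathfrak h$-module $N$,
$$\mathrm{Ext}^1_{\mathfrak g}(\mathrm{Ind}_{\mathfrak h}^{\mathfrak g}N,U)=\mathrm{Ext}^1_{\mathfrak h}(N,U)=0.$$
So every $\mathfrak h$-map $\mathrm{End}\,R_\nu\to U$ extends to an intertwiner on $V(\nu)$.

Let $p_\nu$ satisfy (3). Then $r\mapsto(r(\partial)p_\nu)(0)$ is a well defined linear map $R_\nu\to U^{\mathfrak h}$. By Taylor's formula it sends $e^{a(\xi)}$ to $p_\nu(\xi)$. The multiplication operators form a trivial $\mathfrak h$-submodule $R_\nu\subset\mathrm{End}\,R_\nu$. By injectivity our map extends to an $\mathfrak h$-map on $\mathrm{End}\,R_\nu$, and then to an intertwiner $\Phi$. We get
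$$\chi_\Phi=e^{\nu}p_\nu+\text{lower terms}.$$

Now let $\psi$ solve (2). List $W\cdot\lambda$ as $\nu_1,\nu_2,\dots$, with greater weights first. Suppose that $p_{\nu_i}=0$ for $i<j$. By Lemma 1, $\psi$ has no exponent greater than $\nu_j$, and $p_{\nu_j}$ satisfies (3). Subtracting a character of $V(\nu_j)$ removes $p_{\nu_j}$ without changing the earlier coefficients. At the end no exponent lies in $W\cdot\lambda$, so the remainder is zero by Lemma 1. ∎

**3. A Peter–Weyl theorem for category $\mathcal O$.** From now on $\lambda$ is dominant in the weak sense: $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all $\alpha>0$. It may be singular or nonintegral.

Let $W'=\{w:w\cdot\lambda-\lambda\in Q\}$. This is the Weyl group of the root system $\Delta'=\{\alpha:\langle\lambda,\alpha^\vee\rangle\in\mathbb Z\}$. The stabilizer $W_\lambda$ of $\lambda+\rho$ is a standard parabolic subgroup of $W'$. The block $\mathcal O_\lambda$ consists of the modules in $\mathcal O$ with weights in $\lambda+Q$ and the generalized central character of $M(\lambda)$.

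Let $E_\lambda(U)$ be the space of log-free series with exponents in $\lambda+Q$ that are annihilated by a power of each $D_z-\gamma_z(\lambda+\rho)$. Every log-free generalized eigenfunction is a sum of elements of such spaces.

**Theorem 2.** *Let $U$ be a weight module, and let $\{u_i\}$ be a basis of $U[0]$. Then $E_\lambda(U)$ is the set of $U$-valued characters of modules in $\mathcal O_\lambda$. It has a basis of characters of tilting modules*
$$\chi_{\nu,i}=e^\nu u_i+\text{lower terms},\qquad\nu\in W'\cdot\lambda.$$

*Proof.* Characters lie in $E_\lambda(U)$ by (1). By $(*)$, $T(\nu)\otimes_AT(\nu)^*$ is filtered by modules induced from weights of $\mathfrak h$, and its first submodule is generated by $\pi_\nu$. These modules are projective among weight modules over $A$. So there is an $A$-linear intertwiner with $\Phi(\pi_\nu)=u_i$.

Restrict $\Phi$ to the component of $T(\nu)$ in the deformed block of $\lambda$. Its character is
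$$\chi^A_{\nu,i}=e^{\nu+a}u_i+\text{lower terms},\tag{4}$$
with coefficients in $A\otimes U[0]$. Reduction modulo $\mathfrak m$ gives $\chi_{\nu,i}$. These series are independent by triangularity, and they span $E_\lambda(U)$ by Lemma 1. ∎

**4. Lusztig varieties and the Jordan form.** Now let $U$ be finite-dimensional. We may assume that its weights lie in $Q$, since the other summands do not contribute.

Let $G$ be the connected subgroup of the Langlands dual group with maximal torus $H^\vee$, $\mathrm{Lie}\,H^\vee=\mathfrak h^*$, and roots $\alpha^\vee$, $\alpha\in\Delta'$. Let $P\supset B$ be its parabolic subgroup with Weyl group $W_\lambda$. Put $X=G/P$ and $S^\lambda=S^{W_\lambda}$. The center $Z$ maps to $H^*(X)=S^\lambda\otimes_{S^{W'}}\mathbb C$ by
$$z\mapsto f_z,\qquad f_z(a)=\gamma_z(\lambda+\rho+a).$$

Let $\mathcal D$ be the set of longest representatives of the double cosets in $W_\lambda\backslash W'/W_\lambda$. Fix a regular element $\sigma\in H^\vee$. For $w\in\mathcal D$, the *Lusztig variety* is
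$$Y_w=\{gP\in X:\ g^{-1}\sigma g\in\overline{PwP}\}.$$
As shown in Section 5, it has pure dimension $d_w=\dim PwP/P$. Its intersection cohomology $IH^*(Y_w)$ is a module over $H^*(X)$, hence over $Z$.

Let $P_{y,w}$ be the Kazhdan–Lusztig polynomials of $W'$. The functions $y\mapsto P_{y,w}(1)$, $w\in\mathcal D$, form a unitriangular basis of the $W_\lambda$-biinvariant functions on $W'$. Define $m_w$ by
$$\dim U[y\cdot\lambda-\lambda]=\sum_{w\in\mathcal D}m_wP_{y,w}(1),\qquad y\in W'.\tag{5}$$
By BGG reciprocity and the Kazhdan–Lusztig theorem [Hu], $m_w$ is the multiplicity of the projective cover of $L(w\cdot\lambda)$ as a summand of $M(\lambda)\otimes U$. In particular $m_w\ge0$.

**Theorem 3.** *For every dominant $\lambda$ and every finite-dimensional $U$ there is an isomorphism of $Z$-modules*
$$E_\lambda(U)\cong\bigoplus_{w\in\mathcal D}IH^*(Y_w)^{\oplus m_w},$$
*where $z$ acts on the left by $D_z$ and on the right by $f_z$.*

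Let $\mathrm{Tr}$ be the trace of the right regular representation of the Hecke algebra of $W'$, with relations $(T_s+1)(T_s-q)=0$. Put $C_w=\sum_{y\le w}P_{y,w}(q)T_y$, and define numbers $b_{w,i}$ by
$$\sum_ib_{w,i}\,q^i=\mathrm{Tr}(C_w)\Big/\sum_{x\in W_\lambda}q^{\ell(x)}.$$

**Corollary.** *The operator $H_U$ on $\delta E_\lambda(U)$ has the single eigenvalue $(\lambda+\rho,\lambda+\rho)$. Its number of Jordan blocks of size $k$ is*
$$\sum_{w,i:\ d_w+1-2i=k}m_w\,(b_{w,i}-b_{w,i-1}).$$
*In particular, the largest block has size*
$$1+\max\{d_w:\ w\in\mathcal D,\ U[w\cdot\lambda-\lambda]\ne0\}.$$

**Example 2.** Let $U=S^{kn}\mathbb C^n$, and let $\lambda-k\rho$ be dominant integral. This is the range in which [EK] obtain Jack polynomials. Only $w=1$ occurs in (5), and $Y_1$ consists of $n!$ points. So $H_U$ is diagonalizable.

**Example 3.** Let $\mathfrak g$ be simple of rank $r$, and take $U=\mathfrak g$, $\lambda=0$. The weight $w\cdot0$ is a root only when $w$ is a simple reflection $s$. So $m_s=1$, and all other $m_w$ vanish. Each $Y_s$ is a disjoint union of $|W|/2$ projective lines. Hence $H_U$ has $r|W|/2$ blocks of size 2. For $\mathfrak{sl}_2$ this is the block found in the introduction.

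**Example 4.** Let $\mathfrak g=\mathfrak{sl}_4$, $U=L(4\omega_2)$, $\lambda=0$ and $w=s_2s_1s_3s_2$. Then $w\cdot0$ is an extreme weight of $U$, so $m_w=1$. The variety $Y_w$ is singular. We have $C_w=C_{s_2}C_{s_1}C_{s_3}C_{s_2}$ and
$$\mathrm{Tr}(C_w)=(1+q)(1+11q+11q^2+q^3).$$
So $Y_w$ contributes one block of size 5, eleven of size 3 and ten of size 1.

**5. Proof of Theorem 3.** A *projective functor* $\theta$ on $\mathcal O_\lambda$ is a direct summand of a functor $\theta_U$, which tensors with a finite-dimensional $U$ and projects back to the block. A *deformed tilting module* is a direct summand of a sum of modules $M_A(\nu)\otimes E$, with $M(\nu)$ irreducible and $E$ finite-dimensional. We use two known results.

(I) [BG, Section 3] Two projective functors are isomorphic if their values on $M(\lambda)$ have the same character. The isomorphism is defined on all modules with this generalized central character. It passes to deformed modules as a limit over their quotients by powers of $\mathfrak m$.

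(II) [S, Section 4] There is an exact $A$-linear functor $\mathbb V$ from the deformed block to $(A,S^\lambda)$-bimodules, with these properties.

- It is fully faithful on deformed tilting modules.
- It sends $M_A(x\cdot\lambda)$ to $A_x$, the module $A$ on which $f\in S^\lambda$ acts by $x(f)$. The element $z$ acts through $f_z$.
- It turns translation onto a wall into restriction of scalars, and translation out of a wall into extension of scalars.

In [S] this is stated over the local ring of $\mathfrak h^*$ at $0$. It holds over $A$ by flat base change.

*Step 1. The lattice of traces.* Over $K$ the block is semisimple. So a deformed tilting module $T$ in the block decomposes as
$$T_K=\bigoplus_{x\in W'/W_\lambda}T^x\otimes M_K(x\cdot\lambda).$$
For $\Phi:T\to\theta T$, take the diagonal blocks of $\Phi$ and then the trace over each $T^x$. This gives
$$\tau(\Phi)\in\bigoplus_x\mathrm{Hom}\big(M_K(x\cdot\lambda),\theta M_K(x\cdot\lambda)\big).$$
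Let $\Lambda(\theta)$ be the $A$-span of all $\tau(\Phi)$, for all $T$. It is a $Z$-module, with $z$ acting on the $x$-th component by $x(f_z)$. It is additive in $\theta$.

For $\theta=\theta_U$, the character of $\Phi$ is the sum of the Verma characters of the components of $\tau(\Phi)$. An intertwiner on $M_K(\nu)$ is determined by the leading coefficient of its character, which can be any element of $K\otimes U[0]$. So $\Lambda(\theta_U)$ is identified with the $A$-module of deformed characters, and the series (4) form a basis of its $K$-span.

Characters have coefficients in $A$, and (4) is unitriangular. Hence (4) is an $A$-basis. By Theorem 2,
$$\Lambda(\theta_U)/\mathfrak m\Lambda(\theta_U)\cong E_\lambda(U)\tag{6}$$
as $Z$-modules. Every $\Lambda(\theta)$ is a summand of some $\Lambda(\theta_U)$, so it is free over $A$.

*Step 2. Galleries.* Fix a regular dominant $\lambda'$ such that $\lambda'-\lambda$ is integral. Let $\mathbf s=(s_1,\dots,s_r)$ be a word in the simple reflections of $W'$. Let $\theta_{\mathbf s}$ be translation from $\lambda$ to $\lambda'$, followed by the wall-crossing functors of $s_1,\dots,s_r$, followed by translation back to $\lambda$. By (II), $\mathbb V\theta_{\mathbf s}=F\mathbb V$, where
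$$F(N)=N\otimes_{S^\lambda}S\otimes_{S^{s_1}}S\otimes\dots\otimes_{S^{s_r}}S.$$

A *gallery* is a sequence $\gamma=(x_0,\dots,x_r)$ in $W'$ with $x_i\in\{x_{i-1},x_{i-1}s_i\}$. It is *closed* if $x_rW_\lambda=x_0W_\lambda$. Let $\Gamma$ be the set of closed galleries.

For $N=\mathbb VT$ write $N_K=\bigoplus N^x$, where $f\in S^\lambda$ acts on $N^x$ by $x(f)$. There is a natural isomorphism
$$F(N)_K\cong\bigoplus_\gamma N^{x_0},\qquad n\otimes f_0\otimes\dots\otimes f_r\mapsto\Big(n^{x_0}\prod_ix_i(f_i)\Big)_\gamma.\tag{7}$$
On the summand $\gamma$, the ring $S^\lambda$ acts through $x_r$. Thus $\Lambda(\theta_{\mathbf s})\subset K^\Gamma$. The $\gamma$-th coordinate of $\tau(\Phi)$ is the trace of the $\gamma$-th component $N^{x_0}\to N^{x_0}$ of $\mathbb V\Phi$.

Let $w_0$ be the longest element of $W'$. Apply to $M_A(w_0\cdot\lambda')$ the wall-crossing functors of a word $\mathbf u$, and then translate to $\lambda$. Call the result $T_{\mathbf u}$. Every indecomposable deformed tilting module in the block is a summand of some $T_{\mathbf u}$. So these modules suffice to span $\Lambda(\theta_{\mathbf s})$.

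*Step 3. The varieties.* Let $\tilde Y$ be the variety of sequences $(b_0,\dots,b_r)$ in $G/B$ such that $b_{i-1}$ and $b_i$ have the same image in $G/P_{s_i}$. Here $P_{s_i}$ is the minimal parabolic subgroup of $s_i$. The variety $\tilde Y$ is smooth and projective. The images of $b_0$ and $b_r$ in $X$ define a $G$-map $\varpi:\tilde Y\to X\times X$. Let $Y_{\mathbf s}$ be the preimage of the graph of $\sigma$.

This graph is transverse to all $G$-orbits. Indeed, a covector on $X\times X$ is a pair of nilpotent elements $(\xi_1,\xi_2)$ of $\mathrm{Lie}\,G$. If it is conormal to the orbit, then $\xi_2=-\xi_1$. If it is conormal to the graph, then $\xi_2=-\mathrm{Ad}(\sigma)\xi_1$. Both conditions together put $\xi_1$ in $\mathrm{Lie}\,H^\vee$, so $\xi_1=0$.

Consequently $Y_{\mathbf s}$ is smooth. Also $Y_w$, which is the intersection of the graph with an orbit closure, has pure dimension $d_w$.

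The $H^\vee$-fixed points of $Y_{\mathbf s}$ are the closed galleries. By the Białynicki-Birula decomposition, $H^*(Y_{\mathbf s})$ is concentrated in even degrees. So the equivariant cohomology is free over $S$, and restriction to the fixed points gives a free submodule
$$\Lambda_{\mathbf s}=A\otimes_SH^*_{H^\vee}(Y_{\mathbf s})\subset K^\Gamma,\qquad\Lambda_{\mathbf s}/\mathfrak m\Lambda_{\mathbf s}=H^*(Y_{\mathbf s}).$$
The class $f_z$, pulled back from $X$, acts on the $\gamma$-th coordinate by $x_0(f_z)$. This is also how $z$ acts on $\Lambda(\theta_{\mathbf s})$.

*Step 4. The equality $\Lambda(\theta_{\mathbf s})=\Lambda_{\mathbf s}$.* Both modules are free, so it suffices to compare their localizations at each prime $\mathfrak p\subset A$ of height one. Write $A'=A_{\mathfrak p}$.

Suppose first that $\mathfrak p=(\alpha^\vee)$ for a positive $\alpha\in\Delta'$, and let $t$ be the reflection in $\alpha$. Then $x$ and $y$ give the same map $S\to A'/\mathfrak pA'$ exactly when $y\in\{x,tx\}$. They agree on $S^\lambda$ exactly when $y\in\{x,tx\}W_\lambda$.

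Call $x$ *low* if $x^{-1}\alpha>0$, and *high* otherwise. Call a coset $xW_\lambda$ *fixed* if $txW_\lambda=xW_\lambda$. The elements of a non-fixed coset are all low or all high.

Two galleries are *equivalent* if they have the same pairs $\{x_i,tx_i\}$ for all $i$. An index $i$ is *special* if $x_{i-1}s_i=tx_{i-1}$. This depends only on the equivalence class. If a class has $k$ special indices, they cut $0,\dots,r$ into $k+1$ stretches. On each stretch the $x_i$ are all low or all high, and each of the $2^{k+1}$ possibilities occurs exactly once in the class.

For $0\le j\le k$, let $\varepsilon_j$ be the function on the class which equals $0$ when the $j$-th stretch is low and $\alpha^\vee$ when it is high. The classes that contain a closed gallery are of three kinds.

| Kind | Condition | Closed galleries | Functions on them |
|---|---|---|---|
| (a) | $x_0W_\lambda$ fixed | all | $A'[\varepsilon_0,\dots,\varepsilon_k]$ |
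| (b) | not fixed, $k\ge1$ | those with $\varepsilon_0=\varepsilon_k$ | $A'[\varepsilon_1,\dots,\varepsilon_k]$ |
| (c) | not fixed, $k=0$ | both | $A'\oplus A'$ |

We claim that each localization is the direct sum, over these classes, of the modules in the last column.

For $\Lambda_{\mathbf s}$, the localization theorem replaces $Y_{\mathbf s}$ by the fixed locus of the subtorus $(\ker\alpha^\vee)^0$. The components of the fixed locus in $\tilde Y$ correspond to the classes. Each is $(\mathbb P^1)^{k+1}$, with one copy of the flag variety of the centralizer of the subtorus for each stretch.

In case (a) the whole component lies in $Y_{\mathbf s}$. In cases (b) and (c), $Y_{\mathbf s}$ is cut out by the equation $p_k=\sigma p_0$. This gives $(\mathbb P^1)^k$ in case (b) and two points in case (c). The other components miss $Y_{\mathbf s}$, because they contain none of its fixed points. The localized equivariant cohomology of $\mathbb P^1$ is $A'[\varepsilon]$, which proves the claim for $\Lambda_{\mathbf s}$.

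For $\Lambda(\theta_{\mathbf s})$, let $A'_x$ be the localization of $A_x$. For a non-fixed coset, let $A'_{x,tx}\cong A'[\varepsilon]$ be the sub-bimodule of $A'_x\oplus A'_{tx}$ generated by $(1,1)$.

Let $N$ be one of these cyclic bimodules. Then $F(N)$ is free over $A'$. Formula (7) identifies it with the $A'$-algebra generated by the functions $\gamma\mapsto x_i(f)$, $f\in S$, on the galleries that start in the cosets belonging to $N$. These functions separate the classes modulo $\mathfrak p$. By the Chinese remainder theorem, the algebra is a direct sum over classes. On one class, $x_i(f)$ for linear $f$ is a constant plus a multiple of the $\varepsilon_j$ of its stretch. Hence
$$F(N)=\bigoplus_{\text{classes}}A'[\varepsilon_0,\dots,\varepsilon_k].$$
Here $\varepsilon_0$ is constant if $N=A'_x$ and the coset is not fixed. On a summand, $S^\lambda$ acts by scalars if $x_rW_\lambda$ is fixed. Otherwise its action generates $A'[\varepsilon_k]$.

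The same computation applies to $\mathbb VT_{\mathbf u}$, using galleries that start at the high element $w_0$. It shows that the localization of $\mathbb VT_{\mathbf u}$ is a direct sum of bimodules of three types:

- $A'_x$ with $xW_\lambda$ fixed;
- $A'_{x,tx}$ with $xW_\lambda$ not fixed;
- $A'_x$ with $xW_\lambda$ not fixed and $x$ high.

Each of these occurs. Indeed, a minimal gallery from $w_0$ to $x$ has $k=0$ if $x$ is high, and $k=1$ if $x$ is low.

Now $\mathbb V$ is fully faithful, Hom commutes with localization, and traces are additive. So the localization of $\Lambda(\theta_{\mathbf s})$ is spanned by the $\tau(\varphi)$ for $\varphi:N\to F(N)$, with $N$ of these three types. Such a map is determined by $\varphi(1)$. Its trace $\tau(\varphi)$ is the restriction of $\varphi(1)$ to the closed galleries, extended by zero.

For the first two types, $\varphi(1)$ is an arbitrary element of the summands whose classes contain a closed gallery. This produces the required modules in cases (a) and (b), and the submodule $A'[\varepsilon_0]$ in case (c).

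For the third type, $\varphi(1)$ is any element of these summands that vanishes where the last stretch is low. In case (b) this adds nothing new. In case (c) it adds $(0,1)$, which together with $A'[\varepsilon_0]$ spans $A'\oplus A'$. The claim is proved.

If $\mathfrak p$ contains no root of $G$, the same argument applies with every class reduced to a single gallery. Both localizations are then $(A')^\Gamma$. Thus $\Lambda(\theta_{\mathbf s})=\Lambda_{\mathbf s}$, and
$$\Lambda(\theta_{\mathbf s})/\mathfrak m\Lambda(\theta_{\mathbf s})\cong H^*(Y_{\mathbf s})\tag{8}$$
as $Z$-modules.

*Step 5. Conclusion.* The $G$-orbits on $X\times X$ are indexed by $\mathcal D$ and have connected stabilizers. Let $IC_w$ be the intersection complex of the $w$-th orbit closure, placed in degree $0$ on the orbit. By the decomposition theorem [BBD], $R\varpi_*\mathbb C$ is a direct sum of shifts of the $IC_w$. Let $c_w(\mathbf s)$ be the total number of copies of $IC_w$.

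By transversality, the action map from $G\times\mathrm{graph}(\sigma)$ to $X\times X$ is smooth. So $IC_w$ restricts on the graph to the intersection complex of $Y_w$. Proper base change gives an isomorphism of $H^*(X)$-modules
$$H^*(Y_{\mathbf s})\cong\bigoplus_wIH^*(Y_w)^{\oplus c_w(\mathbf s)}.\tag{9}$$
All shifts are even, since $H^*(Y_{\mathbf s})$ is even and $IH^0(Y_w)\ne0$.

Let $n_{\mathbf s}(y)$ be the number of galleries with $x_0\in W_\lambda$ and $x_r\in yW_\lambda$. It counts the fixed points of the fiber of $\varpi$ over $(P,yP)$, so it is the Euler characteristic of that fiber. Therefore
$$n_{\mathbf s}(y)=\sum_wc_w(\mathbf s)P_{y,w}(1).\tag{10}$$
It is also the multiplicity of $M(y\cdot\lambda)$ in a Verma filtration of $\theta_{\mathbf s}M(\lambda)$.

If $\mathbf s$ is a reduced word for $w\in\mathcal D$, then $n_{\mathbf s}$ is supported on $\{y\le w\}$ and $n_{\mathbf s}(w)>0$. So the $n_{\mathbf s}$ span the rational biinvariant functions. Hence there are an integer $e>0$ and words $\mathbf s_i,\mathbf s'_j$ such that
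$$e\dim U[y\cdot\lambda-\lambda]+\sum_in_{\mathbf s_i}(y)=\sum_jn_{\mathbf s'_j}(y)\qquad\text{for all }y\in W'.$$
By (I), $\theta_U^{\oplus e}\oplus\bigoplus_i\theta_{\mathbf s_i}\cong\bigoplus_j\theta_{\mathbf s'_j}$. By (6) and (8),
$$E_\lambda(U)^{\oplus e}\oplus\bigoplus_iH^*(Y_{\mathbf s_i})\cong\bigoplus_jH^*(Y_{\mathbf s'_j}).$$
By (5), (9) and (10), the same isomorphism holds with $\bigoplus_wIH^*(Y_w)^{\oplus m_w}$ in place of $E_\lambda(U)$. The Krull–Schmidt theorem for finite-dimensional $Z$-modules completes the proof. ∎

**6. Proof of the Corollary.** We have
$$f_\Omega=(\lambda+\rho,\lambda+\rho)+2(\lambda+\rho,a)+(a,a).$$
The last term is $W'$-invariant, so it vanishes in $H^*(X)$. For positive $\alpha\in\Delta'$, the number $(\lambda+\rho,\alpha)$ is rational and nonnegative. It vanishes exactly for the roots of $W_\lambda$. So the middle term is a nonzero multiple of an ample class on $X$.

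By (9), $IH^*(Y_w)$ is concentrated in even degrees. By the hard Lefschetz theorem [BBD], the ample class has $\dim IH^{2i}-\dim IH^{2i-2}$ blocks of size $d_w+1-2i$ on it, for $2i\le d_w$.

It remains to check that $\dim IH^{2i}(Y_w)=b_{w,i}$. This goes back to Lusztig [L] (see [AN]), and we include the argument. Suppose first that $P=B$, and put $h=\prod_i(1+T_{s_i})$.

Consider the part of $Y_{\mathbf s}$ where $b_0=nxB$, with $n$ in the unipotent subgroup that parametrizes the Schubert cell of $x$. The map $n\mapsto n^{-1}\sigma n\sigma^{-1}$ is an automorphism of this subgroup as a variety. Translation by $n^{-1}$ therefore identifies this part with the variety of sequences in $\tilde Y$ that start at $xB$ and end in the cell of $x$. The number of $\mathbb F_q$-points of the latter is the coefficient of $T_x$ in $T_xh$.

So the smooth projective variety $Y_{\mathbf s}$ has Poincaré polynomial $\mathrm{Tr}(h)$. The graded multiplicities in (9) are the coefficients of $h$ in the basis $C_w$. Induction on $w$ now gives $\mathrm{Tr}(C_w)$ for $Y_w$. For general $P$, the Lusztig variety of $w$ in $G/B$ is a $P/B$-bundle over $Y_w$. This accounts for the denominator in the definition of $b_{w,i}$.

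Finally, $IH^*(Y_w)$ has largest block of size $d_w+1$. By (5), $m_w>0$ implies $U[w\cdot\lambda-\lambda]\ne0$. Conversely, $U[y\cdot\lambda-\lambda]\ne0$ implies $m_w>0$ for some $w\ge y$. This gives the size of the largest block. ∎
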